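\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hook formula on the closed Tits cone via broken rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Mihalcea--Naruse--Su hook formula for Coxeter groups from the Tits cone to its closure. For Kac--Moody Weyl groups we give a $K$-theoretic analog, and show that the closed Tits cone is exactly its range of validity. The affine case yields the Suzuki--Toyosawa conjecture on cylindric skew diagrams. A parallel induction proves Okada's $(q,t)$-hook conjecture for $d$-complete posets.
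\end{abstract}

\maketitle

\section{Introduction}

This note determines the weights $\lambda$ which satisfy the colored hook formula
\begin{equation}\label{hook}
\sum_{(\beta_1,\dots,\beta_k)}\ \prod_{i=1}^k\frac{m_i}{m_1\beta_1+\cdots+m_i\beta_i}
=\prod_{\beta\in D(\lambda)}\Bigl(1+\frac1\beta\Bigr).
\end{equation}
Here $D(\lambda)$ is the set of positive roots with $(\lambda,\beta^\vee)<0$, and the sum runs over $\lambda$-paths (Definition \ref{def:path}). Nakada \cite{Nak} proved the minuscule case. Mihalcea, Naruse and Su \cite[Theorem 5.1]{MNS24} proved \eqref{hook} for every Coxeter group when $D(\lambda)$ is finite, that is, when $\lambda$ lies in the Tits cone $T$.

We prove \eqref{hook} and its skew refinement on the closure $\overline T$, again for every Coxeter group. For symmetric or integral Cartan matrices, we show that it fails at every other weight for which the product converges (Theorem \ref{thm:main}). A $K$-theoretic analog was announced, without a statement, in \cite{MNS22,MNS24}. We give one for all Kac--Moody Weyl groups and prove that it holds if and only if $\lambda\in\overline T$ (Theorem \ref{thm:K}). The conjecture of Suzuki and Toyosawa \cite{ST} follows from the skew formula at a boundary point of $T$ (Corollary \ref{cor:cyl}).

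For the proofs, we write each term of \eqref{hook} as an integral over broken rays, and split off one factor of the product by reflecting pieces of a ray (Proposition \ref{prop:refl}). The converse statements come from dihedral subgroups (Proposition \ref{prop:defect}). In Appendix \ref{sec:app}, we split off one factor at a time in a $(q,t)$-setting and obtain Okada's conjecture \cite{Oka}.

\section{Root system and Tits cone}

\subsection{Root datum and paths}
Let $(W,\{s_1,\dots,s_r\})$ be a Coxeter system with Coxeter matrix $(m_{ij})$. A root datum consists of a finite-dimensional real vector space $V$ and linearly independent families $\alpha_i\in V$, $\alpha_i^\vee\in V^*$. The matrix $C=(c_{ij})$, $c_{ij}=(\alpha_j,\alpha_i^\vee)$, must satisfy $c_{ii}=2$ and, for $i\ne j$:
\begin{itemize}
\item $c_{ij}\le0$, and $c_{ij}=0$ if $m_{ij}=2$;
\item $c_{ij}c_{ji}=4\cos^2(\pi/m_{ij})$ if $m_{ij}<\infty$, and $c_{ij}c_{ji}\ge4$ otherwise;
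\item $c_{ij}=c_{ji}$ if $m_{ij}$ is odd.
\end{itemize}
The last condition makes the root system $R=R^+\sqcup R^-$ reduced. We write $s_\beta x=x-(x,\beta^\vee)\beta$ and $S(w)=R^+\cap wR^-$.

For a finite or infinite reduced word $s_{i_1}s_{i_2}\cdots$, and a finite set of positions $E=\{j_1<\dots<j_k\}$, put
\begin{equation}\label{gamma}
w_N=s_{i_1}\cdots s_{i_N},\qquad \gamma_j=w_{j-1}\alpha_{i_j},\qquad
y_E=s_{\gamma_{j_1}}\cdots s_{\gamma_{j_k}}.
\end{equation}
Then $S(w_N)=\{\gamma_1,\dots,\gamma_N\}$. For $N\ge j_k$, deleting the letters in positions $E$ from $w_N$ gives $y_Ew_N$. If $S(u)\subset S(w)$, every reduced word for $u$ extends to one for $w$.

The Tits cone $T$ is the union of the $W$-translates of the dominant cone. It consists of the $\lambda$ with $D(\lambda)$ finite, and for such $\lambda$ we have $D(\lambda)=S(w)$ for some $w$. For any $\lambda$ and any simple root $\alpha\in D(\lambda)$,
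\begin{equation}\label{Drec}
D(\lambda)=\{\alpha\}\sqcup s_\alpha D(s_\alpha\lambda).
\end{equation}

\begin{Dfn}\label{def:path}
Let $\lambda\in V$. For a sequence $p=(\beta_1,\dots,\beta_k)$ of positive roots, $k\ge0$, set $\lambda_0=\lambda$ and $\lambda_i=s_{\beta_i}\lambda_{i-1}=\lambda_{i-1}+m_i\beta_i$. We call $p$ a \emph{$\lambda$-path} if all $m_i>0$. We then put
\[
y(p)=s_{\beta_k}\cdots s_{\beta_1},\qquad
\hk(p)=\prod_{i=1}^k\frac{m_i}{m_1\beta_1+\cdots+m_i\beta_i}.
\]
\end{Dfn}

If $\lambda=w\chi$ with $\chi$ dominant, these are the paths $x_k\to\dots\to x_0=w$ of \cite{MNS24}, through $\lambda_i=x_i\chi$, and there are finitely many of them. In general we regard the simple roots as positive real variables, so that both sides of \eqref{hook} take values in $[1,\infty]$.

Let $\cO\subset\bR$ be the ring generated by the $c_{ij}$. We call $\lambda$ \emph{generic} if the numbers $(\lambda,\alpha_i^\vee)$ are linearly independent over $\cO$. This property is $W$-invariant. Fix a generic dominant vector $\rho$ and write $\lambda^\ep=\lambda+\ep\rho$. For any $\lambda$, the vector $\lambda^\ep$ is generic for all but countably many $\ep$.

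\subsection{Some lemmas}

\begin{Lem}\label{lem:closure}
We have $\lambda\in\overline T$ if and only if $\lambda^\ep\in T$ for all $\ep>0$. In that case $D(\lambda)=\{\gamma_1,\gamma_2,\dots\}$ for some finite or infinite reduced word.
\end{Lem}

\begin{proof}
If $\mu\in T$ is close enough to $\lambda$, then $\lambda^\ep-\mu$ is dominant, so $D(\lambda^\ep)\subset D(\mu)$ is finite. The converse is clear. As $\ep$ decreases to $0$, the inversion sets $D(\lambda^\ep)$ increase to $D(\lambda)$, and we extend their reduced words successively.
\end{proof}

For $y\in W$ and a $\lambda$-path $p$ of length $k$, define
\[
\ell_\lambda(y)=|S(y^{-1})\cap D(\lambda)|-|S(y^{-1})\setminus D(\lambda)|,\qquad
d(p)=\frac{\ell_\lambda(y(p))-k}{2}.
\]

\begin{Lem}\label{lem:length}
Let $\lambda$ be generic.
\begin{itemize}
\item[(a)] $\ell_\lambda(xy)=\ell_{y\lambda}(x)+\ell_\lambda(y)$ for $x,y\in W$.
\item[(b)] For $\beta\in D(\lambda)$, the number $(\ell_\lambda(s_\beta)-1)/2$ counts the two-element sets $\{\gamma,-s_\beta\gamma\}$ contained in $D(\lambda)$.
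\end{itemize}
\end{Lem}

\begin{proof}
For (a) it suffices to take $x=s_i$. The set $S(y^{-1}s_i)$ arises from $S(y^{-1})$ by adding $y^{-1}\alpha_i$ or by removing $-y^{-1}\alpha_i$. In both cases $\ell_\lambda$ changes by $-\sgn(y\lambda,\alpha_i^\vee)$.

For (b), the map $\gamma\mapsto-s_\beta\gamma$ is an involution of $S(s_\beta)$ whose only fixed point is $\beta$. The two coroots of any other orbit add up to a positive multiple of $\beta^\vee$, so every orbit meets $D(\lambda)$.
\end{proof}

It follows that $d(p)$ is a nonnegative integer. This is true for every $\lambda$, since $p$ is a $\lambda^\ep$-path with the same $d(p)$ for small $\ep>0$.

\section{Broken rays and the reflection map}

\subsection{Broken rays}

\begin{Dfn}
A \emph{broken ray} of shape $\lambda$ is a $\lambda$-path $p$ together with real numbers $n_i$ such that $n_1/m_1>\dots>n_k/m_k>0$. Its \emph{break times} are $\tau_i=-n_i/m_i$. We identify it with the continuous map $\pi:(-\infty,0]\to V$ given by
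\[
\pi(\tau)=\tau\lambda_i+n_1\beta_1+\dots+n_i\beta_i\qquad(\tau_i\le\tau\le\tau_{i+1}),
\]
where $\tau_0=-\infty$ and $\tau_{k+1}=0$. We say that $\tau_i$ is a \emph{$\beta_i$-break} of multiplicity $m_i$, and write $k(\pi)=k$, $y(\pi)=y(p)$ and $d(\pi)=d(p)$.
\end{Dfn}

The set $\cB(\lambda)$ of broken rays is a disjoint union of open cones, one for each path. We give it the measure $\prod dn_i=\prod m_i\,d\tau_i$; the unbroken ray has mass $1$. Since $\pi(0)=\sum_{i=1}^k(\tau_{i+1}-\tau_i)(\lambda_i-\lambda)$, integration over the cone of $p$ gives
\begin{equation}\label{laplace}
\int e^{-\pi(0)}\,d\pi=\hk(p).
\end{equation}

A ray is \emph{integral} if all $n_i\in\cO$. A \emph{$\beta$-wall} is a hyperplane $(x,\beta^\vee)=n$ with $n\in\cO$. The reflection in a wall permutes the walls. We have
\[
(\pi(\tau_i),\beta_i^\vee)=n_i+\sum_{j<i}n_j(\beta_j,\beta_i^\vee),
\]
so $\pi$ is integral if and only if each $\pi(\tau_i)$ lies on a $\beta_i$-wall.

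If $\lambda$ is generic, an integral ray never lies on two non-parallel walls at a time $\tau<0$. Otherwise $\tau(\lambda_i,\beta^\vee)$ and $\tau(\lambda_i,\gamma^\vee)$ would both lie in $\cO$ for two non-proportional roots, contradicting the genericity of $\lambda_i$.

\subsection{The reflection map}
Let $\alpha\in D(\lambda)$ be a simple root, and let $s=s_\alpha$. The set $\cB'=s\cB(s\lambda)$ consists of the broken rays with initial velocity $\lambda$ whose roots are taken from $sR^+=(R^+\setminus\{\alpha\})\cup\{-\alpha\}$.

\begin{Pro}\label{prop:refl}
There is a partially defined map $\Phi$ from $\cB(\lambda)$ to $\cB'\sqcup(\cB'\times\bR_{\ge0})$ with the following properties.
\begin{itemize}
\item[(a)] If $\Phi(\pi)=\pi'$, then $k(\pi)=k(\pi')$, $y(\pi)=y(\pi')$ and $\pi(0)=\pi'(0)$. If $\Phi(\pi)=(\pi',c)$, then
\[
k(\pi)=k(\pi')+1,\qquad y(\pi)=s\,y(\pi'),\qquad \pi(0)=\pi'(0)+c\alpha.
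\]
\item[(b)] Outside null sets, $\Phi$ is a measure-preserving bijection.
\item[(c)] If $\lambda$ is generic, $\Phi$ is defined and injective on the integral rays. Their image consists of all integral $\pi'$ and all pairs $(\pi',c)$ with $\pi'$ integral and $c\in\cO_{\ge0}$, where $c=0$ is allowed exactly when $(y(\pi')\lambda,\alpha^\vee)>0$.
\end{itemize}
\end{Pro}

\begin{proof}
\emph{The map.} Put $f(\tau)=(\pi(\tau),\alpha^\vee)$. Each $\alpha$-break is a strict local minimum of $f$. Let $a_1$ be the first $\alpha$-break. Given $a_j$, let
\[
b_j=\inf\{\tau\in(a_j,0]: f(\tau)<f(a_j)\},
\]
and let $a_{j+1}$ be the first $\alpha$-break after $b_j$. Stop when no such break exists. If the set defining $b_j$ is empty, put $b_j=0$, record the number $c=f(0)-f(a_j)\ge0$, and stop.

We define $\Phi(\pi)$ when no $b_j$ is a break time of $\pi$. Set
\[
\pi'(\tau)=\pi(\tau)-\bigl(f(\tau)-f(a_j)\bigr)\alpha\qquad(a_j\le\tau\le b_j),
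\]
and $\pi'=\pi$ elsewhere. Then $\Phi(\pi)$ is $(\pi',c)$ if a number $c$ was recorded, and $\pi'$ otherwise.

The break at $a_j$ disappears. A $\beta$-break inside $(a_j,b_j)$ becomes an $s\beta$-break of the same multiplicity. If $b_j<0$, then $f$ has negative slope at $b_j$, and $\pi'$ has a new $(-\alpha)$-break there. The remaining breaks have roots in $R^+\setminus\{\alpha\}$. Hence $\pi'\in\cB'$.

Let $x$ be the product of the reflections of $\pi$ inside $(a_j,b_j)$. The interval $[a_j,b_j]$ contributes $xs$ to $y(\pi)$. It contributes $s(sxs)$ to $y(\pi')$ if $b_j<0$, and $sxs$ if $b_j=0$. This proves (a).

\emph{The inverse.} Put $g(\tau)=(\pi'(\tau),\alpha^\vee)$. Each $(-\alpha)$-break is a strict local maximum of $g$, and $g(\tau)\to+\infty$ as $\tau\to-\infty$. Suppose $c$ is given, with $c>0$ or with the last slope of $g$ positive. Then start with $b=0$ and $L=g(0)+c$. If no $c$ is given, start with the last $(-\alpha)$-break $b$ and $L=g(b)$. In both cases $g<L$ just before $b$, so
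\[
a=\sup\{\tau<b: g(\tau)>L\}
\]
is finite and less than $b$. Reflect $\pi'$ on $[a,b]$ in the hyperplane $(x,\alpha^\vee)=L$. Repeat with the last $(-\alpha)$-break before $a$, as long as there is one.

Assume that no $a$ is a break time of $\pi'$. The result $\pi$ then lies in $\cB(\lambda)$. It has an $\alpha$-break at each $a$, no break at any $b$, and no $\alpha$-break outside the intervals. Moreover $f\ge L$ on $[a,b]$, and $f<L$ just after $b$ if $b<0$. So the forward construction finds the same intervals. Conversely, if $\pi'$ comes from $\pi$, then $g\le f(a_j)$ on $[a_j,b_j]$ and $g>f(a_j)$ just before $a_j$. All $(-\alpha)$-breaks of $\pi'$ lie in these intervals. So the backward construction recovers $\pi$.

\emph{Proof of (b).} If $\Phi(\pi)$ is undefined or $c=0$, then $f(\tau_i)=f(\tau_l)$ for an $\alpha$-break $\tau_i$ and some $i<l\le k+1$. This is a nontrivial linear condition on the break times, because the slope of $f$ after $\tau_i$ is nonzero. Likewise, the inverse is defined outside a null set.

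Fix the path of $\pi$ and the positions of the $b_j$ among the break times. On this piece $\Phi$ is linear. It replaces each coordinate $a_j$ by $b_j$, or by $c$, and keeps the other coordinates. The expression $f(b_j)-f(a_j)$ involves only $a_j$, $b_j$ and the break times between them. The coefficient of $a_j$ is $-m$, where $m$ is the multiplicity of the erased break. If $b_j<0$, the coefficient of $b_j$ is $-m'$, where $m'$ is the multiplicity of the new break. Thus $m\,|da_j|=m'\,|db_j|$, or $m\,|da_j|=|dc|$, and the measure is preserved.

\emph{Proof of (c).} If $\pi$ is integral and $b_j<0$, then $\pi(b_j)$ lies on an $\alpha$-wall. By genericity, a break at $b_j$ would be an $\alpha$-break, hence a local minimum of $f$. This contradicts the definition of $b_j$. The same argument, with local maxima, applies to the inverse. All reflections used are in walls, so integrality is preserved in both directions. Finally, $f$ has no zero slope, so $c=0$ forces the last slope $(y(\pi')\lambda,\alpha^\vee)$ of $g$ to be positive.
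\end{proof}

\subsection{Two generating functions}
Let $F_k^\lambda(y)$ be the sum of $\hk(p)$ over the $\lambda$-paths of length $k$ with $y(p)=y$. For a reduced word of length $N$ with product $w$, put
\[
G_k^w(y)=\sum_{\substack{E\subset\{1,\dots,N\}\\ |E|=k,\ y_E=y}}\ \prod_{j\in E}\frac1{\gamma_j}.
\]

\begin{Cor}\label{cor:lower}
Let $\lambda\in V$. If $S(w)\subset D(\lambda)$, then $F_k^\lambda(y)\ge G_k^w(y)$, with equality if $S(w)=D(\lambda)$. In particular, $G_k^w(y)=F_k^{w\rho}(y)$ does not depend on the reduced word.
\end{Cor}

\begin{proof}
Apply Proposition \ref{prop:refl} to $w_{j-1}^{-1}\lambda$ and $\alpha_{i_j}$ for $j=1,\dots,N$. Up to null sets, we obtain a measure-preserving bijection
\[
\cB(\lambda)\simeq\bigsqcup_{E\subset\{1,\dots,N\}}\bR_{>0}^E\times\cB(w^{-1}\lambda).
\]
Suppose $\pi$ corresponds to $(c_j)_{j\in E}$ and the unbroken ray. By part (a), $k(\pi)=|E|$, $y(\pi)=y_E$ and $\pi(0)=\sum c_j\gamma_j$. Integrating $e^{-\pi(0)}$ over these rays and using \eqref{laplace} gives the inequality. If $S(w)=D(\lambda)$, then $w^{-1}\lambda$ is dominant by \eqref{Drec}, so $\cB(w^{-1}\lambda)$ contains only the unbroken ray.
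\end{proof}

For the rest of this section $C$ is integral, so $\cO=\bZ$. We use formal series in monomials $z^\mu$, $\mu\in Q^+=\sum\bZ_{\ge0}\alpha_i$, with coefficients in $\bZ[t]$.

\begin{Dfn}\label{def:K}
Let $m_i^\ep=-(s_{\beta_{i-1}}\cdots s_{\beta_1}\lambda^\ep,\beta_i^\vee)$. A \emph{labeling} of a $\lambda$-path $p$ is a sequence $n$ of positive integers such that
\begin{equation}\label{label}
0<m_1^\ep/n_1<\dots<m_k^\ep/n_k
\end{equation}
for all small $\ep>0$. Summing over labeled $\lambda$-paths, put
\[
K(\lambda)=\sum_{(p,n)}(1-t)^{k}\,t^{d(p)}\,z^{n_1\beta_1+\dots+n_k\beta_k},\qquad
\Pi(\lambda)=\prod_{\beta\in D(\lambda)}\frac{1-tz^\beta}{1-z^\beta}.
\]
\end{Dfn}

Thus $n_1/m_1\ge\dots\ge n_k/m_k$, and $\rho$ only decides which ties are allowed. For generic $\lambda$ there are no ties, and labeled paths are the same as integral rays.

\begin{Lem}\label{lem:limit}
Fix $\mu\in Q^+$. For all small $\ep>0$ with $\lambda^\ep$ generic, $K(\lambda)$ and $K(\lambda^\ep)$ have the same coefficient of $z^\mu$. The same holds for $\Pi$, and hence for $K/\Pi$.
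\end{Lem}

\begin{proof}
There are finitely many expressions $\mu=\sum n_i\beta_i$. For each of them, \eqref{label} is a system of affine inequalities in $\ep$, so its truth value is constant for small $\ep>0$. If it is true, then $m_1^0>m_1^\ep>0$, so all $m_i^0>0$ and we have a $\lambda$-path. Finally, $D(\lambda^\ep)$ and $D(\lambda)$ agree on any given finite set of roots when $\ep$ is small.
\end{proof}

\begin{Cor}\label{cor:equiv}
Let $\mathfrak m_\lambda=K(\lambda)/\Pi(\lambda)$. If $\lambda$ is generic, then $\mathfrak m_{w\lambda}=w\,\mathfrak m_\lambda$ for all $w\in W$. In particular, $\mathfrak m_\lambda=1$ for generic $\lambda\in T$.
\end{Cor}

\begin{proof}
Let $\alpha\in D(\lambda)$ be simple and $s=s_\alpha$. Take an integral ray $\sigma\in\cB(s\lambda)$, and put $\pi'=s\sigma$ and $y'=y(\pi')=s\,y(\sigma)s$. By Lemma \ref{lem:length}(a),
\[
\ell_\lambda(sy')=\ell_{s\lambda}(y(\sigma))+1,\qquad
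\ell_\lambda(y')=\ell_\lambda(sy')+\sgn(y'\lambda,\alpha^\vee).
\]
Consider the preimages under $\Phi$ of $\pi'$ and of all the pairs $(\pi',c)$. Their total contribution to $K(\lambda)$ is $(1-t)^{k(\sigma)}t^{d(\sigma)}z^{s\sigma(0)}$ multiplied by
\[
t+(1-t)\sum_{c\ge0}z^{c\alpha}\qquad\text{or}\qquad 1+(1-t)\sum_{c\ge1}z^{c\alpha},
\]
according as $(y'\lambda,\alpha^\vee)$ is positive or negative. These two series are equal, and we get
\[
K(\lambda)=\frac{1-tz^\alpha}{1-z^\alpha}\;sK(s\lambda).
\]
By Proposition \ref{prop:refl}(a), $K(s\lambda)$ is supported on $Q^+\cap sQ^+$. By \eqref{Drec}, both statements also hold for $\Pi$. The series supported on $Q^+\cap sQ^+$ form a ring on which $s$ acts, so $\mathfrak m_\lambda=s\,\mathfrak m_{s\lambda}$. If $\alpha\notin D(\lambda)$, exchange $\lambda$ and $s\lambda$. For dominant $\lambda$ we have $K(\lambda)=\Pi(\lambda)=1$.
\end{proof}

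\section{Dihedral subgroups and paths of length two}

In this section $C$ is symmetric or integral. We use three known facts.
\begin{itemize}
\item[(F1)] Only finitely many positive roots have $(\rho,\beta^\vee)$ below a given bound. This is clear for integral $C$; see \cite[\S2]{HLR} for symmetric $C$.
\item[(F2)] There is a finite set of positive roots, the elementary ones, such that for every other $\gamma\in R^+$ some elementary $\beta$ makes $s_\beta s_\gamma$ of infinite order \cite{BH}.
\item[(F3)] Let $W'$ be generated by two distinct reflections, and let $R'=\{\beta\in R: s_\beta\in W'\}$. There are $a,b\in R'$ which, with their coroots, form a root datum for $W'$ with positive roots $R'\cap R^+$. See \cite{Dy90} and \cite[Ch.~5]{MP}.
\end{itemize}

Suppose that $W'$ is infinite. Define $\theta_j$ for $j\in\bZ$ by $\theta_0=-b$, $\theta_1=a$ and $\theta_{j+1}=-s_{\theta_j}\theta_{j-1}$. The positive roots of $W'$ are $\theta_j$ and $\theta'_j=-\theta_{1-j}$ for $j\ge1$. Two reflections generate $W'$ exactly when they have the form $s_{\theta_j},s_{\theta_{j+1}}$. Each basis $(\theta_j,\theta_{j+1})$ has determinant $\pm1$ with respect to $(a,b)$.

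Call $v/u$ the \emph{slope} of $ua+vb$. Put $A=-(b,a^\vee)$ and $B=-(a,b^\vee)$, and let $\kappa_-\le\kappa_+$ be the roots of $A\kappa^2-AB\kappa+B$. The slopes of $\theta_1,\theta_2,\dots$ increase from $0$ to $\kappa_-$. Those of $\theta'_1,\theta'_2,\dots$ decrease from $\infty$ to $\kappa_+$. The directions of the corresponding coroots tend to the \emph{limit coroots}
\[
\omega=b^\vee+\kappa_+a^\vee=\theta_2^\vee-\kappa_-\theta_1^\vee,\qquad
\omega'=b^\vee+\kappa_-a^\vee.
\]
These span the eigenlines of $s_as_b$ in $\bR a^\vee+\bR b^\vee$.

\begin{Lem}\label{lem:witness}
If $\lambda\notin\overline T$, then $\lambda$ is negative on a limit coroot of some infinite $W'$.
\end{Lem}

\begin{proof}
Choose $\ep>0$ with $D(\lambda^\ep)$ infinite. By (F2), there is a root $\beta$ such that $s_\beta s_\gamma$ has infinite order for infinitely many $\gamma\in D(\lambda^\ep)$. For such $\gamma$, write $x=(\gamma,\beta^\vee)$ and $x\,(\beta,\gamma^\vee)=2+\eta+\eta^{-1}$ with $0<\eta\le1$. A direct calculation shows that
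\[
\zeta=|x|\gamma^\vee-\sgn(x)(1+\eta)\beta^\vee
\]
satisfies $s_\gamma s_\beta\zeta=\eta^{-1}\zeta$. The coroots $s_\gamma\beta^\vee=\beta^\vee-x\gamma^\vee$ are distinct for distinct $\gamma$, so $M=|x|(\rho,\gamma^\vee)$ is unbounded by (F1). We have $(\rho,\zeta)=M+O(1)$ and $(\lambda,\zeta)\le-\ep M+O(1)$. For large $M$, therefore, $\zeta$ is a positive multiple of a limit coroot of $\langle s_\beta,s_\gamma\rangle$, and $(\lambda,\zeta)<0$.
\end{proof}

For symmetric $C$, this lemma also follows from the theory of the imaginary cone \cite{Dy19,HLR}.

\begin{Pro}\label{prop:defect}
Let $\lambda\notin\overline T$.
\begin{itemize}
\item[(a)] If $\sum_{\beta\in D(\lambda)}1/\beta<\infty$, then
\[
\sum_{p=(\beta_1,\beta_2)}\hk(p)>\sum_{\substack{\{\beta,\gamma\}\subset D(\lambda)\\ \beta\ne\gamma}}\frac1{\beta\gamma}.
\]
\item[(b)] If $C$ is integral, then $K(\lambda)\ne\Pi(\lambda)$.
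\end{itemize}
\end{Pro}

\begin{proof}
In case (a), let $\Delta$ be the left side minus the right side. In case (b), assume first that $\lambda$ is generic. Expand $K(\lambda)-\Pi(\lambda)$ in powers of $1-t$, and let $\Delta$ be the coefficient of $(1-t)^2$.

For a subset $X$ of the cone spanned by two positive roots, put $[X]=\int_Xe^{-\mu}d\mu$ in case (a). In case (b), let $[X]$ be the sum of $z^\mu$ over the lattice points of $X$. The measure and the lattice are those defined by the two roots. Write $\langle\mu,\nu\rangle$ for the open cone spanned by $\mu,\nu$. By \eqref{laplace} and Lemma \ref{lem:length}(b),
\[
\Delta=\sum_{p=(\beta_1,\beta_2)}[\langle\beta_1,\lambda_2-\lambda\rangle]
-\sum_{\{\beta,\gamma\}}[\langle\beta,\gamma\rangle]
-\sum_{\beta,\ \{\gamma,-s_\beta\gamma\}}[\bR_{>0}\beta].
\]
In the last two sums the roots are distinct and lie in $D(\lambda)$. The last sum vanishes in case (a).

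The reflections occurring in each term generate a dihedral subgroup $W'$. Group the terms accordingly, as $\Delta=\sum\Delta_{W'}$. This is allowed in case (a) because the negative terms have a finite sum.

Suppose $D(\lambda)\cap R'$ is finite. Then only finitely many terms belong to subgroups of $W'$. Corollaries \ref{cor:lower} and \ref{cor:equiv}, applied to $W'$, give $\sum_{W''\subset W'}\Delta_{W''}=0$. The same holds with $W'$ replaced by any of its dihedral reflection subgroups. So there is no minimal $W''\subset W'$ with $\Delta_{W''}\ne0$, and hence $\Delta_{W'}=0$.

Suppose $D(\lambda)\cap R'$ is infinite, and put $u_j=-(\lambda,\theta_j^\vee)$. After exchanging $a$ and $b$ if necessary, $u_j>0$ for large $j$. The coroots $\theta_j^\vee$ turn monotonically through an angle of at most $180^\circ$, so $(u_j)$ has at most one zero and at most one sign change. Since $s_{\theta_j}\theta_{j\pm1}=-\theta_{j\mp1}$, the paths which generate $W'$ and begin with $\theta_j\in D(\lambda)$ are:
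\begin{itemize}
\item $(\theta_j,\theta_{j+1})$, if $u_{j-1}<0$;
\item $(\theta_j,\theta_{j-1})$, if $j\ge2$ and $u_{j+1}<0$;
\item $(a,b)$, if $j=1$ and $u_2>0$.
\end{itemize}
Paths beginning with $\theta_j'$ are described symmetrically.

\emph{Case 1: all $u_j$ are positive.} The only path is $(a,b)$, with multiplicities $u_1,u_2$. The negative terms cover the slopes in $(0,\kappa_-)$ once. We have $u_2-\kappa_-u_1=-(\lambda,\omega)\ge0$, so
\begin{equation}\label{case1}
\Delta_{W'}=\bigl[\,\kappa_-\le\text{slope}<\kappa_--(\lambda,\omega)/u_1\,\bigr].
\end{equation}

\emph{Case 2: $u_j>0$ exactly for $j\ge J$.} This case is symmetric in $a$ and $b$. We may therefore assume that $J\ge2$, or that $J=1$ and $u_0<0$.

For $J\ge2$ the paths are $(b,a)$ and $(\theta_J,\theta_{J+1})$, the latter being absent if $u_{J-1}=0$. Both have $y(p)=s_as_b$, and thus
\[
\lambda_2-\lambda=u_J\theta_J-u_{J-1}\theta_{J+1}.
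\]
Their cones tile $\langle\theta_J,b\rangle$, apart from a ray which has measure zero and, for generic $\lambda$, no lattice points. The negative terms cover once the part of $\langle\theta_J,b\rangle$ with slope outside $[\kappa_-,\kappa_+]$.

For $J=1$ there are in addition the paths $(a,b)$ and $(b,\theta'_2)$. Their cones tile $\langle a,b\rangle$ in the same way, and cancel the term of the additional pair $\{a,b\}$. In both situations,
\begin{equation}\label{case2}
\Delta_{W'}=[\,\kappa_-\le\text{slope}\le\kappa_+\,].
\end{equation}

Thus every $\Delta_{W'}$ is nonnegative, coefficientwise in case (b). By Lemma \ref{lem:witness}, we can choose $W'$ and name its simple roots so that $(\lambda,\omega)<0$.

In case (a) we have $\kappa_-<\kappa_+$. Otherwise $\theta_j$ would grow linearly in $j$, and $\sum1/\theta_j$ would diverge. So both \eqref{case1} and \eqref{case2} are positive.

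In case (b), let $\lambda\notin\overline T$ now be arbitrary, and apply the calculation to generic $\lambda^\ep$ with $\ep$ small. For some $\delta>0$ independent of $\ep$, the series $\Delta_{W'}$ contains every lattice point with slope in $[\kappa_-,\min(\kappa_+,\kappa_-+\delta)]$. Such a point exists, because $\kappa_-=B/2$ is rational when $\kappa_-=\kappa_+$. Lemma \ref{lem:limit} gives $K(\lambda)\ne\Pi(\lambda)$.
\end{proof}

\section{Main Theorems}

\begin{Thm}[Hook formula on the closed Tits cone]\label{thm:main}
Let $W$ be a Coxeter group with a root datum as above.
\begin{itemize}
\item[(a)] Let $\lambda\in\overline T$, and choose any finite or infinite reduced word with $D(\lambda)=\{\gamma_1,\gamma_2,\dots\}$. For all $k\ge0$ and $y\in W$, and all positive values of the simple roots, we have in $[0,\infty]$
\begin{equation}\label{skew}
\sum_{\substack{p=(\beta_1,\dots,\beta_k)\\ y(p)=y}}\hk(p)
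=\sum_{\substack{|E|=k\\ y_E=y}}\ \prod_{j\in E}\frac1{\gamma_j}.
\end{equation}
In particular, \eqref{hook} holds.
\item[(b)] Assume that $C$ is symmetric or integral, and that the product in \eqref{hook} converges. Then \eqref{hook} holds for all positive values of the simple roots if and only if $\lambda\in\overline T$.
\end{itemize}
\end{Thm}

\begin{proof}
(a) The right side of \eqref{skew} is $G=\sup_NG_k^{w_N}(y)$. Corollary \ref{cor:lower} gives $F_k^\lambda(y)\ge G$.

For $\ep>0$, Lemma \ref{lem:closure} gives $D(\lambda^\ep)=S(u)$ for some $u\in W$. This finite set lies in some $S(w_N)$. A reduced word for $u$ extends to one for $w_N$, so Corollary \ref{cor:lower} gives
\[
F_k^{\lambda^\ep}(y)=G_k^u(y)\le G_k^{w_N}(y)\le G.
\]
Each $\lambda$-path $p$ is a $\lambda^\ep$-path for small $\ep$, and $\hk(p)$ is continuous in $\ep$. By Fatou's lemma, $F_k^\lambda(y)\le G$. Summing \eqref{skew} over $k$ and $y$ yields \eqref{hook}.

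(b) Let $\lambda\notin\overline T$, and divide all simple roots by $x>0$. The paths of length $k$ are then weighted by $x^k$. The terms of order $0$ and $1$ on the two sides of \eqref{hook} agree. The term of order $2$ is larger on the left, by Proposition \ref{prop:defect}(a). The remaining terms are nonnegative on the left and $O(x^3)$ on the right. So the left side is larger for small $x$.
\end{proof}

If the product diverges, the paths of length one already make the left side of \eqref{hook} infinite. The next statement needs no convergence hypothesis.

\begin{Thm}[$K$-theoretic hook formula]\label{thm:K}
Let $W$ be the Weyl group of a Kac--Moody algebra with Cartan matrix $C$, and let $\lambda\in V$ be any real weight. The identity
\begin{equation}\label{Khook}
\sum_{(p,n)}(1-t)^k\,t^{d(p)}\,z^{n_1\beta_1+\dots+n_k\beta_k}
=\prod_{\beta\in D(\lambda)}\frac{1-tz^\beta}{1-z^\beta},
\end{equation}
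summed over labeled $\lambda$-paths, holds if and only if $\lambda\in\overline T$. For every $\lambda$, the quotient of the two sides is supported on the imaginary cone $\bigcap_{w\in W}wQ^+$.
\end{Thm}

\begin{proof}
For generic $\lambda$, Corollary \ref{cor:equiv} shows that $\mathfrak m_\lambda=w\,\mathfrak m_{w^{-1}\lambda}$ is supported on $wQ^+$ for all $w$. Lemma \ref{lem:limit} extends this to every $\lambda$. If $\lambda\in\overline T$, then $\mathfrak m_{\lambda^\ep}=1$ whenever $\ep>0$ and $\lambda^\ep$ is generic. Hence $\mathfrak m_\lambda=1$. The converse is Proposition \ref{prop:defect}(b).
\end{proof}

We now apply \eqref{skew} at a boundary point of $T$. Fix $m,l\ge1$ and put $n=m+l$. Give the cylinder $\bZ^2/\bZ(m,-l)$ the order induced by the componentwise order, and color the cell $(a,b)$ by $c(a,b)=b-a\bmod n$. A \emph{cylindric diagram} $X$ is the image of a set $\widetilde X=\{(a,b):b\le X_a\}$, where the $X_a$ are integers with $X_a\ge X_{a+1}$ and $X_{a+m}=X_a-l$.

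The hook of $x=(a,b)$ consists of the cells $(a,b')$, $b'\ge b$, and $(a',b)$, $a'>a$, of $\widetilde X$. Let $h(x)$ be its size, and let $\gamma(x)$ be the sum of $\alpha_{c(v)}$ over its cells $v$.

An \emph{excitation} of a subset $Z\subset X$ replaces $v\in Z$ by $v+(1,1)$, provided that $v+(1,0)$, $v+(0,1)$ and $v+(1,1)$ lie in $X\setminus Z$. For a cylindric diagram $Y\subset X$, let $\mathcal E$ be the set of subsets obtained from $Y$ by finitely many excitations.

\begin{Cor}[Cylindric skew hook formula]\label{cor:cyl}
Let $k=|X\setminus Y|$. Then
\[
\sum_{(x_1,\dots,x_k)}\ \prod_{i=1}^k\frac1{\alpha_{c(x_1)}+\dots+\alpha_{c(x_i)}}
=\sum_{Z\in\mathcal E}\ \prod_{x\in X\setminus Z}\frac1{\gamma(x)},
\]
where the left sum is over the orderings of $X\setminus Y$ in which larger cells come first. In particular, $X\setminus Y$ has
\[
k!\sum_{Z\in\mathcal E}\ \prod_{x\in X\setminus Z}\frac1{h(x)}
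\]
linear extensions, as conjectured in \cite[Conjecture 5.5]{ST}.
\end{Cor}

\begin{proof}
We use the root datum of type $A_{n-1}^{(1)}$, and first recall how hooks correspond to roots (cf.\ \cite{NST}). Number the boundary edges of $\widetilde X$ consecutively, so that row $a$ ends at edge $X_a-a+1$. Put $e_j=1$ if edge $j$ ends a row, and $e_j=0$ if it ends a column. This sequence has period $n$. Choose $\lambda$ with $(\lambda,\alpha_j^\vee)=e_j-e_{j+1}$.

For a positive root $\beta=\alpha_i+\dots+\alpha_{j-1}$ we get $(\lambda,\beta^\vee)=e_i-e_j\ge-1$. Hence each $D(\lambda^\ep)$ is finite, and $\lambda\in\overline T$. The value $-1$ occurs exactly when $\beta=\gamma(x)$ for the cell $x$ whose column and row end at edges $i$ and $j$. So $\gamma$ is a bijection from $X$ to $D(\lambda)$, and simple roots correspond to maximal cells.

Removing a maximal cell of color $i$ exchanges edges $i$ and $i+1$ periodically. This replaces $\lambda$ by $s_i\lambda=\lambda+\alpha_i$, and each remaining $\gamma(x)$ by $s_i\gamma(x)$. List $X$ as $x_1,x_2,\dots$ with larger cells first, beginning with $X\setminus Y$. It follows that $s_{c(x_1)}s_{c(x_2)}\cdots$ is a reduced word with $\gamma_j=\gamma(x_j)$. We apply \eqref{skew} with $y=w_k^{-1}=y_{\{1,\dots,k\}}$.

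\emph{The left side.} The vector $y\lambda-\lambda=\sum_{i\le k}\alpha_{c(x_i)}$ has height $k$, and all $m_i$ equal $1$. So a contributing path consists of simple roots, and it removes $k$ maximal cells in succession. The cells of each color form a chain, so the removed set is $X\setminus Y$. Conversely, all orders of removal give the same $y$, because cells of equal or adjacent colors are comparable.

\emph{The right side.} Identify $E$ with a set of cells. We must show that $|E|=k$ and $y_E=y$ if and only if $X\setminus E\in\mathcal E$.

Apart from $v+(1,0)$ and $v+(0,1)$, every cell whose color is equal or adjacent to $c(v)$ is $\le v$ or $\ge v+(1,1)$. So an excitation only moves a letter of the subword past letters which commute with it. This proves the ``if'' part.

Now let $|E|=k$ and $y_E=y$, and take $N$ large. Deleting the letters in $E$ from $w_N$ gives a reduced word for $u=s_{c(x_{k+1})}\cdots s_{c(x_N)}$. The element $u$ is $w_N^{-1}\lambda$-minuscule, so any two of its reduced words differ by commutations \cite[Proposition 2.1]{Ste}. We obtain a color-preserving bijection $Y\to X\setminus E$ which moves finitely many cells and preserves the order between cells of equal or adjacent colors. Write it as $\phi_g(x)=x+g(x)(1,1)$. Comparing $x$ with $x+(1,0)$ and $x+(0,1)$ shows that $g$ is order-preserving. As $g$ has finite support, $g\ge0$.

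We show by induction on $\sum g(x)$ that $\phi_g(Y)\in\mathcal E$ for any such $g$ with $\phi_g(Y)\subset X$. Take $x$ minimal with $g(x)>0$, and lower $g(x)$ by one to get $g'$. Put $v=\phi_{g'}(x)$, and let $e$ be $(1,0)$, $(0,1)$ or $(1,1)$. Then $v+e\le\phi_g(x)$, so $v+e\in X$. Suppose $v+e=\phi_{g'}(x')$. Then $x'=x+e+j(1,1)$ with $j+g'(x')=g(x)-1$. If $j\ge0$, then $x'>x$ and $g'(x')\ge g(x)$. If $j<0$, then $x'\le x$ and $g'(x')\le g(x)-1$. Both are impossible, so $\phi_g(Y)$ is an excitation of $\phi_{g'}(Y)$.

The last assertion follows by setting all $\alpha_i=1$.
\end{proof}

\begin{Rem}
(i) For $\lambda\in T$, formula \eqref{skew} can also be read off from the Yang--Baxter elements of \cite{MNS24}. Corollary \ref{cor:cyl} was proved in \cite{ST} for bar shapes and certain hook shapes.

(ii) Broken rays are continuous versions of Lakshmibai--Seshadri paths \cite{Lit}, Hecke paths \cite{KM,GR} and folded alcove walks \cite{Ram,LP}. The idea of reflecting pieces of a path comes from Littelmann's root operators. For finite $W$, formula \eqref{Khook} is an alcove-walk form of the Gindikin--Karpelevich formula, and we claim no novelty in that case; see \cite{MNS23} for related Chevalley formulae. The series $\mathfrak m_\lambda$ is analogous to the Kac--Moody correction factor studied in \cite{MPW}.

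(iii) Put $t=e^{-\delta}$ and $z^\mu=e^{-\delta\mu}$, and let $\delta\to0$. By \eqref{laplace}, the contribution of each path to \eqref{Khook} tends to $\hk(p)$, while each factor on the right tends to $1+1/\beta$. In rank two, the case $t=0$ gives identities of lecture hall type \cite{BME}. At level zero in type $A_1^{(1)}$, it is Euler's theorem on distinct and odd parts.

(iv) If $c_{12}\notin\bZ$, then \eqref{Khook} with integer labels already fails for $\lambda=s_1s_2\rho$: the monomials $z^{j\alpha_1+\alpha_2}$, for large integers $j$, occur only on the left. Proposition \ref{prop:refl}(c) is nevertheless valid for every Coxeter group. For generic $\lambda\in T$, the calculation in Corollary \ref{cor:equiv} gives \eqref{Khook} if one sums over the integral rays for which all numbers $c$ recorded along a fixed reduced word are integers. We have no closed description of this set.
\end{Rem}

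\section{Appendix: The $(q,t)$-hook formula for $d$-complete posets}\label{sec:app}

For simply-laced dominant minuscule elements, Okada \cite[Conjecture 4.4]{Oka} proposed a formula whose product side reduces to that of \eqref{Khook} at $q=0$. He proved it for shapes and shifted shapes, and Ishikawa \cite{Ish} for birds and banners. Related products for vertex functions of quiver varieties appear in \cite{DJ,DKL}. We prove the conjecture by an analog of the recursion in Corollary \ref{cor:equiv}. Removing one minimal element at a time is also the scheme of the toggle bijection in \cite{NVW}.

Let $P$ be a connected $d$-complete poset. We need the following facts, due to Proctor and Stembridge; see \cite[\S4]{Oka} and \cite[\S2]{NO}.
\begin{itemize}
\item $P$ has a maximum $v_0$, a rank function $r$, and a coloring $c$ by the nodes of a tree, viewed as a simply-laced Dynkin diagram.
\item Covering pairs have adjacent colors, and elements with equal or adjacent colors are comparable.
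\item The product $w_P$ of the $s_{c(x)}$, taken with smaller elements first, is minuscule for the fundamental weight of $c(v_0)$.
\item The hook monomials of $P$ are the $z^\beta$ with $\beta\in S(w_P)$.
\end{itemize}
Adjoin an element $\hat1$ covering $v_0$, with a new color adjacent only to $c(v_0)$. Put
\[
f(n;m)=\prod_{j=0}^{n-1}\frac{1-q^jt^{m+1}}{1-q^{j+1}t^m},\qquad
H(u)=\prod_{j\ge0}\frac{1-tq^ju}{1-q^ju}.
\]
Let $\sigma:P\to\bZ_{\ge0}$ be order-reversing, and set $\sigma(\hat1)=0$. For $x<y$ in $P\cup\{\hat1\}$, write $n=\sigma(x)-\sigma(y)$ and $e=(r(y)-r(x))/2$. Give this pair the factor
\[
\begin{cases}
f(n;e-\tfrac12)&\text{if its colors are adjacent},\\
\bigl(f(n;e)f(n;e-1)\bigr)^{-1}&\text{if its colors are equal},\\
1&\text{otherwise}.
\end{cases}
\]
Okada's weight $W_P(\sigma)$ is the product of these factors.

\begin{Thm}
For every connected $d$-complete poset $P$,
\[
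\sum_\sigma W_P(\sigma)\,z^{\sum_{x\in P}\sigma(x)\alpha_{c(x)}}=\prod_{\beta\in S(w_P)}H(z^\beta).
\]
\end{Thm}

\begin{proof}
For a horizontal strip $\xi/\mu$, the Macdonald Pieri coefficients are
\begin{align*}
\varphi_{\xi/\mu}&=\prod_{a\le b}\frac{f(\xi_a-\mu_b;b-a)\,f(\mu_a-\xi_{b+1};b-a)}{f(\xi_a-\xi_b;b-a)\,f(\mu_a-\mu_{b+1};b-a)},\\
\psi_{\xi/\mu}&=\prod_{a\le b}\frac{f(\xi_a-\mu_b;b-a)\,f(\mu_a-\xi_{b+1};b-a)}{f(\xi_a-\xi_{b+1};b-a)\,f(\mu_a-\mu_b;b-a)}.
\end{align*}
They are zero for other pairs of partitions. The commutation relation of the Pieri operators (\cite[Ch.~VI]{Mac}, \cite[\S2]{Oka}) says that
\begin{equation}\label{pieri}
\sum_\xi\varphi_{\xi/\mu}\psi_{\xi/\nu}\,u^{|\xi|}
=H(u)\sum_\kappa\varphi_{\nu/\kappa}\psi_{\mu/\kappa}\,u^{|\mu|+|\nu|-|\kappa|}.
\end{equation}

For an order filter $F\subset P$, let $Z_F$ be the left side of the theorem formed with $F$ in place of $P$. Let $x_1$ be minimal in $F$, of color $i$. Since $Z_\emptyset=1$, it suffices by \eqref{gamma} to prove
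\begin{equation}\label{qtrec}
Z_F=H(z^{\alpha_i})\;s_iZ_{F\setminus\{x_1\}}.
\end{equation}

Let $x_1<\dots<x_v$ be the elements of $F$ of color $i$. Call an element of $F\cup\{\hat1\}$ a \emph{neighbor} if its color is adjacent to $i$. All neighbors lie above $x_1$. The minuscule condition at $x_j$ says that exactly $2(v-j)+1$ neighbors lie above $x_j$. So there is one neighbor above $x_v$, which covers $x_v$, and there are two between $x_j$ and $x_{j+1}$.

Because a tree is bipartite, $r(x_{j+1})-r(x_j)$ is an even number $2e_j$. If $e_j=1$, both neighbors in this gap have the intermediate rank. If $e_j>1$, they are the second and the penultimate elements of a saturated chain from $x_j$ to $x_{j+1}$. In either case their ranks are $r(x_j)+1$ and $r(x_{j+1})-1$.

Fix order-reversing values of $\sigma$ on the elements of color different from $i$, and let $M$ be the sum of the values of the neighbors. The only constraints on the $\sigma(x_j)$ are their comparisons with the neighbors. Let $U$ be the product of the factors of all pairs involving some $x_j$. Let $U'$ be the same product with the pairs involving $x_1$ omitted. Then \eqref{qtrec} follows from
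\begin{equation}\label{local}
\sum_{\sigma(x_1),\dots,\sigma(x_v)}U\,u^{\sum_{j\ge1}\sigma(x_j)}
=H(u)\sum_{\sigma(x_2),\dots,\sigma(x_v)}U'\,u^{M-\sum_{j\ge2}\sigma(x_j)}.
\end{equation}
This identity depends only on the ranks of the $x_j$ and on the ranks and values of the neighbors. We prove it for all such data in which the values of the neighbors weakly decrease with rank. Subtracting $1$ from all values divides both sides by $u^v$, so we may assume that the top neighbor has value $0$.

\emph{All $e_j$ equal to $1$.} Let $\mu_j,\nu_j$ be the values of the two neighbors between $x_j$ and $x_{j+1}$. Then $\mu$ and $\nu$ are partitions with fewer than $v$ parts. Put $\xi_j=\sigma(x_j)$ on the left of \eqref{local}, and $\kappa_j=\sigma(x_{j+1})$ on the right. The ranges of summation become those of \eqref{pieri}. Comparing factors, with $\mu_v=0$ standing for the top neighbor, we find
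\[
U=\Theta\,\varphi_{\xi/\mu}\psi_{\xi/\nu},\qquad
U'=\Theta\,\varphi_{\nu/\kappa}\psi_{\mu/\kappa},
\]
where
\[
\Theta=\prod_{a\le b<v}f(\mu_a-\mu_{b+1};b-a)\,f(\nu_a-\nu_b;b-a).
\]
So \eqref{local} is $\Theta$ times \eqref{pieri}.

\emph{The general case.} Suppose $e_j>1$, and let $g$ be the value of the upper neighbor between $x_j$ and $x_{j+1}$. For each $h=1,\dots,e_j-1$, insert a triple. It consists of an element of color $i$ and rank $r(x_j)+2h$, and two neighbors of value $g$ and ranks $r(x_j)+2h\pm1$. After doing this for every $j$, we are in the previous case.

Each new element of color $i$ is forced to have the value $g$ of its triple, and the old elements acquire no new constraints. Consider an old element of color $i$ whose rank and value differ from those of the middle of a triple by $2e$ and $n$, in absolute value. Its three pairs with that triple contribute
\[
\frac{f(n;e)\,f(n;e-1)}{f(n;e)\,f(n;e-1)}=1.
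\]
All other new factors are nonzero, do not depend on the summation variables, and are the same on both sides. Finally, a triple multiplies the left side by $u^g$ and the right side by $u^{2g-g}$. Hence \eqref{local} for the enlarged data is a nonzero multiple of \eqref{local} for the original data.
\end{proof}

\end{document}
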